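# Distance-Sensitive Planning of High-Clearance Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a bounded polygonal domain in the plane with $n$ vertices, and let $\Delta(x)$ be the distance from $x\in F$ to the boundary of $F$. The cost of a path is the integral of $1/\Delta$ along it, so a cheap path is short and keeps away from the obstacles. We show that a path between two given points whose cost is within a factor $1+\varepsilon$ of the minimum can be computed in
$$O\left(\frac{n}{\varepsilon^{3/2}}\,\log\frac1\varepsilon\,\log\frac n\varepsilon\right)$$
time. The best previous bound was $O\big(\frac{n^2}{\varepsilon^2}\log\frac n\varepsilon\big)$, due to Agarwal, Fox, and Salzman, who asked whether near-linear time is possible. Our algorithm is deterministic, and its running time does not depend on any geometric parameter of $F$. It samples $F$ with grids whose spacing is proportional to $\Delta$. We prove that $O(n\log\frac1\varepsilon)$ such grids suffice: everywhere else an optimal path runs along the medial axis or can be replaced by a logarithmic spiral.

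## 1 Introduction

Planning a path for a point among polygonal obstacles is a basic task in robotics and computational geometry. A shortest path is often a poor plan, because it touches the obstacles. A path of maximum clearance may be far too long. Wein, van den Berg, and Halperin [15] proposed to balance the two goals by integrating the reciprocal of the clearance along the path. The resulting distance is known in geometric function theory as the *quasihyperbolic metric* [12].

Wein *et al.* showed that optimal paths consist of segments, circular arcs, logarithmic spirals, and pieces of the Voronoi diagram of the obstacles. They gave an approximation algorithm whose running time depends on the total cost of the Voronoi edges, which can be exponential in the input size. Agarwal, Fox, and Salzman [1] gave the first polynomial-time approximation scheme. It runs in $O\big(\frac{n^2}{\varepsilon^2}\log\frac n\varepsilon\big)$ time, and they left open whether this can be made near-linear. To our knowledge their bound has not been improved. They place at least linearly many samples on each edge of a refined Voronoi diagram. This is hard to avoid, since a path of constant cost can cross linearly many Voronoi cells and incurs a rounding error at each crossing.

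Faster algorithms are known for related costs. Cohen *et al.* [8] achieve near-linear time when the obstacles are points and the integrand is the clearance itself. There are also many algorithms for weighted regions, where the integrand is piecewise constant [3, 7]. However, the number of regions needed to approximate $1/\Delta$ is not bounded in terms of $n$ and $\varepsilon$.

Our starting point is the distance-sensitive decomposition that Aronov, de Berg, Eppstein, Roeloffzen, and Speckmann [4] designed for point location. In it, the region containing a point is large compared to the distance from that point to the boundary. A quadtree has the same property, but its size is unbounded. Aronov *et al.* obtain linear size by sliding an empty square along a medial axis, so that a corridor of any length becomes a single region. We apply this principle to paths. When samples are spaced in proportion to the distance to the boundary, the number of roundings is proportional to the cost of the path. When each long thin part of the domain is a single piece, the number of samples is near-linear.

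**Problem definition.** The *free space* $F$ is a bounded connected open set whose boundary consists of $n$ vertices and non-crossing edges between them. The *clearance* $\Delta(x)$ is the distance from $x$ to the complement of $F$; it is 1-Lipschitz. The *cost* of a rectifiable path $\beta$ in $F$ is
$$\mu(\beta)=\int_\beta \frac{|dx|}{\Delta(x)}.$$
Given distinct points $s,t\in F$ and $\varepsilon\in(0,\frac12]$, we want a path from $s$ to $t$ of cost at most $(1+\varepsilon)\mu(\gamma)$. Here $\gamma$ is a path of minimum cost. Such a path exists [11] and is simple. We often use two consequences of the Lipschitz property [12]: a path $\beta$ from $x$ to $y$ satisfies
$$\mu(\beta)\ge\left|\ln\frac{\Delta(y)}{\Delta(x)}\right| \qquad\text{and}\qquad \mu(\beta)\ge\ln\left(1+\frac{|xy|}{\Delta(x)}\right). \tag{1}$$

As in [1], we work on a real RAM that evaluates elementary functions in constant time. We also use the floor function to index grids. We assume that $\varepsilon$ is below a suitable absolute constant and that $\varepsilon^{-1/2}$ is an integer, and we prove a ratio of $1+O(\varepsilon)$. Rescaling $\varepsilon$ then gives the stated result. All hidden constants are absolute.

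**Our results.** In Section 2 we determine where an optimal path can go. We compute $O(n\log\frac1\varepsilon)$ *stations*, each responsible for one scale of clearance in one neighborhood of that scale. A part of $\gamma$ that is not covered by a station lies in a corridor between two edges or in a ring around a tiny cluster of vertices. In a corridor it follows the medial axis exactly, and in a ring it can be replaced by a spiral. This division is similar in spirit to the thick–thin decomposition that Bishop [5] uses for conformal mapping.

In Section 3 we put $O(\varepsilon^{-3/2})$ samples around each station and connect them into a graph that approximates $\mu(\gamma)$. Most of its edges form Monge matrices, so it can be searched without listing them. The total time is $O\big(n\varepsilon^{-3/2}\log\frac1\varepsilon\log\frac n\varepsilon\big)$, which is $O(n\log n)$ for fixed $\varepsilon$. This answers the question of Agarwal *et al.*, and it also improves their dependence on $\varepsilon$.

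## 2 Distance-sensitive decomposition of optimal paths

We use essentially the refined Voronoi diagram of [1]. The medial axis of $F$ consists of $O(n)$ straight and parabolic *arcs*, each equidistant from two features (vertices or edges) of the boundary. It can be computed in $O(n\log n)$ time [16]. A *spoke* is a segment from a point of the medial axis, its *tip*, to a nearest boundary point, its *foot*. Every point of $F$ lies on a spoke, and its clearance is its distance to the foot.

We split the arcs at their points of minimum clearance where necessary, so that the clearance is monotone on each arc. We also split them at the tips of spokes through $s$ and $t$. The spokes from an arc to one of its two features sweep a *cell*, and the arc is the *roof* of this cell. The first and last spokes are the *sides* of the cell. The shorter one is the *low side* and the other is the *high side*, with ties broken arbitrarily. The cells cover $F$ and have disjoint interiors. They are of two types.

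- An *edge cell* belongs to an edge. In suitable Cartesian coordinates it is
$$\{(\xi,\eta):\xi_0\le\xi\le\xi_1,\ 0\le\eta\le\psi(\xi)\},$$
and $\Delta=\eta$ on it. The function $\psi$ is convex and nondecreasing. If the other feature is an edge, then $\psi$ is affine. Otherwise $\psi(\xi)=(\xi^2+d^2)/(2d)$ with $d>0$ and $\xi_0\ge0$. In both cases
$$\psi(\xi)\ge\psi(\xi_1)\left(\frac{\xi-\xi_0}{\xi_1-\xi_0}\right)^2. \tag{2}$$
- A *vertex cell* belongs to a vertex. In suitable polar coordinates around the vertex it is
$$\{(\theta,\rho):\theta_0\le\theta\le\theta_1,\ 0\le\rho\le\psi(\theta)\},$$
with $\theta_0\ge0$. Either $\psi(\theta)=d/(2\cos\theta)$ and $\theta_1<\pi/2$, or $\psi(\theta)=d/(1+\cos\theta)$ and $\theta_1<\pi$.

An arc between two edges has the same slope $\psi'$ in both of its cells. It is a *corridor* if this slope is at most $1/\varepsilon$, and it is *steep* otherwise.

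The set $V$ of *sites* consists of $s$, $t$, the vertices of $F$, and the feet and tips of all sides. There are $O(n)$ sites. Each site has a nearest boundary point that is also a site, and $s$ and $t$ lie on sides. We set
$$K=4\ln(1/\varepsilon)\qquad\text{and}\qquad\Lambda=\varepsilon^{-5}.$$

### 2.1 Corridors

We first look at $\gamma$ inside one edge cell. A *bow* is the closure of a maximal subpath of $\gamma$ in the interior of such a cell. We write $\xi_x$ for the $\xi$-coordinate of a point $x$.

**Lemma 1.** *A bow is an arc of a circle centered on the $\xi$-axis. At most one of its ends is on the roof. A left end that is not on the roof is on the low side, and a right end that is not on the roof is on the high side. Moreover:*

1. *If the right end $z$ is on the roof, then $\xi_z-\xi_0\le\Delta(z)\le2\psi(\xi_0)$.*
2. *If the left end $z$ is on the roof and $m=\psi'(\xi_z)$, then the bow has slope at most $m$ at $z$, and $\xi_1-\xi_z\le(2m+1)\Delta(z)$.*
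3. *Let $x$ be an interior point of the bow and $R$ the radius of the circle. Some end $z$ satisfies $\Delta(z)\le\Delta(x)$ and $|\xi_z-\xi_x|\le\Delta(x)^2/R\le\Delta(x)$. If this end is on the roof, then it is the left end.*

*Proof.* Inside the cell, cost is length in the hyperbolic half-plane. Hence a bow is a vertical segment or an arc of a circle centered on the axis. Its ends are on the roof or the sides, since $s$ and $t$ are not interior to the cell. This rules out a vertical segment. So the bow is the graph of a concave function. If both ends were on the roof, the bow would lie on or above the convex function $\psi$, which is impossible. The statements about the sides follow.

Consider a point of the circle at height $\eta$ where the slope is $k$. Then $R=\eta\sqrt{1+k^2}$, and the circle extends
$$\eta\big(\sqrt{1+k^2}-k\big)\ \text{ to the left}\qquad\text{and}\qquad\eta\big(\sqrt{1+k^2}+k\big)\ \text{ to the right}$$
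of this point.

In part 1 the bow reaches the roof from below, so $k\ge m:=\psi'(\xi_z)\ge0$ at $z$. The left end is on the low side. Therefore $\xi_z-\xi_0\le\Delta(z)$ and $m(\xi_z-\xi_0)\le\Delta(z)/2$. By convexity, $\psi(\xi_0)\ge\Delta(z)-m(\xi_z-\xi_0)\ge\Delta(z)/2$.

In part 2 the bow is below the roof to the right of $z$, so $k\le m$. The right end is on the high side, and the bound follows.

For part 3, follow the bow downward from $x$ to its end $z$. The horizontal displacement is at most $\Delta(x)/(\sqrt{1+k^2}+|k|)\le\Delta(x)^2/R$. A path that descends to the right from $x$ cannot meet the nondecreasing roof. ∎

The *depth* of a point on a corridor is the smaller of the costs of walking along the corridor to its two ends. The cost of reaching an end on $\partial F$ is infinite.

**Lemma 2.** *If $\gamma$ contains a point of depth greater than $K$ on a corridor $E$, then it contains all such points of $E$.*

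*Proof.* Let $m\le1/\varepsilon$ be the slope of $E$. We first show that an end $z\in E$ of a bow in one of the two cells of $E$ has depth at most $K$.

Suppose $z$ is a right end. By Lemma 1(1), the part of $E$ to the left of $z$ has length at most $\sqrt2\Delta(z)$ and clearance at least $\Delta(z)/2$. Its cost is less than 3. Suppose $z$ is a left end, and apply Lemma 1(2) to the part of $E$ to the right of $z$. If $m\le1$, its cost is at most $3\sqrt2$. If $m>1$, its cost is
$$\frac{\sqrt{1+m^2}}{m}\ln\frac{\psi(\xi_1)}{\Delta(z)}\le\sqrt2\,\ln\big(1+m(2m+1)\big)\le K.$$

Now let $E^\circ$ be the open segment of points of depth greater than $K$, and let $x\in\gamma\cap E^\circ$. Then $x\ne s,t$. No bow ends on $E^\circ$, so $\gamma$ stays on $E$ just before and just after $x$. Since $\gamma$ is simple, it contains a neighborhood of $x$ in $E$. Thus $\gamma\cap E^\circ$ is both open and closed in $E^\circ$. ∎

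If a corridor has a point of depth at least $K+2$, then its points of depth at least $K+1$ form its *core*. By Lemma 2, the path $\gamma$ either avoids a core or traverses all of it. In particular it avoids cores of infinite cost. Next we show that away from the corridors, $\gamma$ stays close to the sites.

**Lemma 3.** *If $x\in\gamma$ is not on a corridor, then there is a site within distance $5\Delta(x)$ of $x$.*

*Proof.* If $x$ is in a vertex cell or on a side, then a nearest boundary point of $x$ is a site. This includes all points of parabolic arcs. If $x$ is on a steep arc, then the foot of the low side is within distance $\sqrt2\Delta(x)$.

Otherwise $x$ is an interior point of a bow. Let $z$ be the end given by Lemma 1(3), so $|xz|\le\sqrt2\Delta(x)$ and $\Delta(z)\le\Delta(x)$. If $z$ is on a side or on a parabolic roof, there is a site at distance $\Delta(z)$ from $z$. In the remaining case $z$ is a left end on a straight roof of slope $m$. For $m\ge1$, the foot of the low side is within distance $\sqrt2\Delta(z)$ of $z$. For $m<1$, the foot of the high side is within distance $\sqrt{10}\Delta(z)$ of $z$, by Lemma 1(2). Finally, $\sqrt2+\sqrt{10}<5$. ∎

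### 2.2 Rings

Lemma 3 leaves only $O(n)$ places to sample at each scale of clearance. The number of scales is unbounded, however, so we need a way to skip those at which nothing changes.

We compute a Euclidean minimum spanning tree of $V$ in $O(n\log n)$ time [14] and insert its edges in order of length. The $O(n)$ components $A\neq V$ that arise, including singletons, are the *clusters*. Any two clusters are nested or disjoint. For a cluster $A$, let $a$ be the diameter of its bounding box. Let $b$ be the distance from $A$ to $V\setminus A$, which is the length of the edge that merges $A$ with another component. Put
$$r_1=\Lambda a\qquad\text{and}\qquad r_2=b/\Lambda .$$
Suppose that $r_2\ge10^4r_1$ and that $A$ contains a point of $\partial F$. We then fix such a point $v$ and define the *ring* of $A$ as
$$\{x\ne v:\ r_1/2\le|xv|\le2r_2\}.$$
The *middle* of the ring is the part with $100r_1\le|xv|\le r_2/100$.

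We call the sites in $A$ *inner* and the other sites *outer*. An inner site is within distance $a$ of $v$, so its clearance is at most $a$. An outer site is at distance at least $b$ from every inner site. In particular, a ring contains no site.

Distinct rings are disjoint. For disjoint clusters this holds because $|vv'|\ge\max(b,b')$. For $A\subsetneq A'$ we have $b\le a'$, so the ring of $A$ is within distance $2a'$ of $v'$.

Since $\Delta(x)\le|xv|$ everywhere, a path whose polar coordinates around $v$ change continuously from $(\theta,\rho)$ to $(\theta',\rho')$ has cost at least
$$\sqrt{\ln^2(\rho'/\rho)+(\theta'-\theta)^2}. \tag{3}$$
This bound is almost attained in directions where $\Delta(x)$ is close to $|xv|$. We certify such directions by *beams*. A beam is a directed segment of one of three kinds:

- a side, starting at its foot;
- an initial part of a spoke in a vertex cell, starting at the vertex and as long as the low side of that cell;
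- a steep arc, starting at its end of smaller clearance.

Every beam starts at a site, and its point at distance $\rho$ from the start has clearance at least $(1-\varepsilon)\rho$. A beam is *long* for $A$ if it starts in $A$ and has length at least $b$.

We divide the circle of directions into equal closed *bins* of width between $\varepsilon$ and $2\varepsilon$. A bin is *clear* for $A$ if it or one of its two neighbors contains the direction of a long beam. The directions in clear bins are also called clear. If $x$ is in the ring and the direction of $x-v$ is clear, then $x$ is within distance $O(\varepsilon|xv|)$ of the point at distance $|xv|$ along a long beam. Hence
$$\Delta(x)\ge(1-O(\varepsilon))\,|xv|. \tag{4}$$

To find the clear bins, we record for each site and bin the greatest length of a beam that starts at the site and has its direction in the bin. Each cell updates $O(1/\varepsilon)$ records. Taking maxima as clusters merge gives the clear bins of all rings in $O(n/\varepsilon)$ time.

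**Lemma 4.** *If $x\in\gamma$ lies in a ring and is not on a corridor, then the direction of $x-v$ is clear.*

*Proof.* Let $\rho=|xv|$, so $a\le2\rho/\Lambda$ and $b\ge\Lambda\rho/2$. We have $\Delta(x)\le\rho$. The site given by Lemma 3 is therefore inner, which implies $\Delta(x)\ge\rho/6>a$. It suffices to find a long beam within distance $O(\rho/\sqrt\Lambda)$ of $x$, since its direction then differs from that of $x-v$ by less than $\varepsilon$.

Call a point $x'$ a *witness* if $|xx'|=O(\rho/\Lambda)$, if $\Delta(x')=\Delta(x)$, and if $x'$ lies on a side, on a steep arc, or in a vertex cell. We first show that a witness yields the required beam.

Suppose $x'$ is on a side or a steep arc. This beam starts within distance $2\Delta(x)$ of $x'$, so it starts at an inner site. It ends at a site of clearance at least $\Delta(x)>a$, which is outer. So it is long.

Suppose $x'$ is in a vertex cell. By the same argument the vertex is inner and the high side is long. If the tip of the low side is outer, then $x'$ lies on a long beam of the second kind. Otherwise $d\le2\psi(\theta_0)\le2a$. The angle $\theta$ of $x'$ satisfies $\psi(\theta)\ge\rho/6$, so $\cos\theta=O(1/\Lambda)$ or $1+\cos\theta=O(1/\Lambda)$, according to the form of $\psi$. In both cases $\theta_1-\theta=O(1/\sqrt\Lambda)$, and the high side is the required beam.

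If $x$ is not itself a witness, then it is an interior point of a bow. Let $R$ be the radius of the bow.

*Case (i): $R\ge b/100$.* The end $z$ from Lemma 1(3) has $|\xi_z-\xi_x|=O(\rho/\Lambda)$, and the point $(\xi_z,\Delta(x))$ is not interior to the cell. Move horizontally from $x$ toward this point, and let $x'$ be the first point on the boundary of the cell. If $x'$ is on a side or a parabolic roof, it is a witness. Otherwise $x'$ is on a straight roof, to the left of $x$, and we show that the slope $m$ of this roof is $\Omega(\Lambda)$.

If $z$ is on the roof, Lemma 1(2) gives $m\ge\sqrt{R^2/\Delta(z)^2-1}=\Omega(\Lambda)$. If not, $z$ is on the low side. The tip of that side has height at most $\Delta(x)$, so it is within distance $O(\rho)$ of $v$ and is inner. The roof then rises from height at most $a$ to height $\Delta(x)$ over a width of $O(\rho/\Lambda)$, so again $m=\Omega(\Lambda)$. Thus the roof is steep and $x'$ is a witness.

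*Case (ii): $R<b/100$.* If the bow ends on a side, the foot of that side is within distance $2R$ of $x$ and is inner. We claim that both feet are inner. This is immediate if both ends are on sides.

Suppose the right end $z$ is on the roof. Then the low foot is inner and $\psi(\xi_0)\le\Delta(z)\le R<b$, so the low tip is inner too. Lemma 1(1) gives $\Delta(x)\le\psi(\xi_z)\le2a$, a contradiction.

Suppose the left end $z$ is on the roof. Then the high foot is inner. The high tip has clearance greater than $a$, so it is outer and $\psi(\xi_1)\ge b$. Since $\psi(\xi_z)\le R<b/100$, inequality (2) gives $\xi_z-\xi_0\le(\xi_1-\xi_0)/10$. Hence $\xi_1-\xi_0\le\frac{10}9\cdot2R<b$, and the low foot is inner.

This proves the claim. It follows that $\xi_1-\xi_0\le a$, so the point $(\xi_1,\Delta(x))$ on the high side is a witness. ∎

**Lemma 5.** *Let $\beta$ be a maximal subpath of $\gamma$ in a ring, and suppose that $\beta$ meets the middle of the ring. Then either $\beta$ is contained in a core, or $\beta$ avoids all corridors, uses only clear directions, and joins the two boundary circles of the ring. In the second case $r_1>0$.*

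*Proof.* The ends of a corridor are sites. By (3), every corridor point in the ring thus has depth at least $\ln(\Lambda/2)\ge K+2$. If $\beta$ contains such a point, then $\gamma$ traverses the whole core through it. The ends of this core are outside the ring, so the core contains $\beta$.

Otherwise all directions on $\beta$ are clear, by Lemma 4. The ends of $\beta$ are on the boundary circles, because $s$ and $t$ are sites. If they were on the same circle, (3) would give $\mu(\beta)\ge2\ln200>10$. But then the ends are also joined by an arc of that circle that uses only clear directions. By (4) this arc costs at most $(1+O(\varepsilon))2\pi<7$, contradicting the optimality of $\gamma$. ∎

In the second case of Lemma 5, orient $\beta$ outward. We call its part from the first point with $|xv|=r_1$ to the last point with $|xv|=r_2$ a *crossing*.

### 2.3 Stations

A *station* is a pair $(c,\sigma)$ of a point and a positive number. It *covers* $x$ if
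$$|xc|\le12\sigma\qquad\text{and}\qquad\sigma/2\le\Delta(x)\le2\sigma .$$
We create stations of two kinds.

First, we walk along each corridor from each of its ends that lies in $F$. At the points $c$ reached at cost $0,\frac12,1,\dots$, up to $K+2$, we create the station $(c,\Delta(c))$. By (1), these stations cover all corridor points of depth at most $K+2$.

Second, we compute a well-separated pair decomposition of $V$ [6]. In $O(n\log n)$ time it gives $O(n)$ pairs of sites with the following property: for any distinct sites $p,q$, some pair $p',q'$ has $|pp'|\le|pq|/4$ and $|qq'|\le|pq|/4$. We add the edges of the minimum spanning tree to this list of pairs. Let $\Lambda'=10^4\Lambda$. For each listed pair, with length $\ell$, and each of its two sites $c$, we create the stations $(c,2^i\ell)$ for all integers $i$ with $|i|\le1+\log_2\Lambda'$.

**Lemma 6.** *If $x\in\gamma$ is not on a corridor, then $x$ is covered by a station or lies in the middle of a ring.*

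*Proof.* Let $\rho=\Delta(x)$, and let $p$ be a site with $|px|\le5\rho$. Assume that $x$ is not covered. Then no listed pair has both a site within distance $6\rho$ of $x$ and a length in $[\rho/\Lambda',\Lambda'\rho]$.

It follows that no site $q$ has $2\rho/\Lambda'\le|pq|\le\rho$. Let $A$ be the set of sites at distance less than $2\rho/\Lambda'$ from $p$. The convex hull of $V$ contains a disk of radius $\rho$, so $A\ne V$. The distance $b$ from $A$ to $V\setminus A$ is at least $\rho/2$, which exceeds the diameter of $A$. Hence $A$ is a cluster, with $a\le6\rho/\Lambda'$. Some spanning-tree edge of length $b$ has an endpoint in $A$, so in fact $b>\Lambda'\rho$.

Since $\Delta(p)\le6\rho<b$, and a nearest boundary point of $p$ is a site, $A$ contains a point of $\partial F$. Any such point $v$ satisfies
$$100r_1\le\rho\le|xv|\le6\rho\le r_2/100 .$$
So $A$ has a ring, and $x$ lies in its middle. ∎

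A *jump* of $\gamma$ is a core that it traverses or a crossing. The closed subpaths before, between, and after the jumps are its *stretches*.

**Theorem 7.** *In $O(n\log n+n/\varepsilon)$ time we can compute $O(n)$ cores, $O(n)$ rings with their clear bins, and $O(n\log\frac1\varepsilon)$ stations, such that the following holds. The jumps of $\gamma$ are disjoint and each costs at least 1. Every point of a stretch is covered by a station. If $\gamma$ has a jump, then every stretch costs at least $\ln2$.*

*Proof.* The time and size bounds follow from the constructions. A core costs at least 2, and a crossing costs at least $\ln10^4$.

Extend each traversed core to the set of points of depth greater than $K$ on its corridor, which is part of $\gamma$ by Lemma 2. Extend each crossing to the maximal subpath in its ring. This adds a cost of at least $\ln2$ at both ends of each jump. The extended jumps are disjoint, because corridors have disjoint relative interiors, rings are disjoint, and extended crossings avoid corridors. This proves the bounds on the costs.

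Let $x$ be a point of a stretch. If $x$ is on a corridor, then its depth is at most $K+2$, so it is covered. Otherwise $x$ cannot be in the middle of a ring, since by Lemma 5 it would then be interior to a crossing. So it is covered by Lemma 6. ∎

## 3 Distance-sensitive grids

We now approximate the stretches by polygonal paths. The function $1/\Delta$ is not smooth, and its Lipschitz property alone would call for links of length about $\varepsilon\Delta$. The next lemma lets us use links of length about $\sqrt\varepsilon\Delta$ and evaluate $\Delta$ only at their ends. Its first part is due to Martin [13]; we include a short proof.

**Lemma 8.** *Parametrize paths by arc length $\tau$.*

1. *The derivative of $\gamma$ is Lipschitz, and $|\gamma''|=O(1/\Delta(\gamma))$ almost everywhere.*
2. *Let $\beta$ be a segment or a subpath of $\gamma$, with $\mu(\beta)=O(1)$. Put $u(\tau)=1/\Delta(\beta(\tau))$ and $U=u(0)$. Then $u$ is $O(U^2)$-Lipschitz, and $u(\tau)+CU^3\tau^2$ is convex for some $C=O(1)$.*

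*Proof.* Consider a subpath of $\gamma$ from $p$ to $q$ of length $\ell\le\Delta(p)/2$, and let $c=|pq|$. Traverse this subpath and the segment $pq$ at constant speeds in unit time. Let $D$ be the largest distance between simultaneous points. For the point $x$ of the subpath at time $\alpha$,
$$|x-(1-\alpha)p-\alpha q|^2=(1-\alpha)|xp|^2+\alpha|xq|^2-\alpha(1-\alpha)c^2\le\alpha(1-\alpha)(\ell^2-c^2).$$
Hence $D^2\le\ell(\ell-c)/2$.

Within distance $\Delta(p)/2$ of $p$, the function $1/\Delta$ is at least $2/(3\Delta(p))$ and has Lipschitz constant at most $4/\Delta(p)^2$. The segment is no cheaper than the subpath, so $\ell-c\le6cD/\Delta(p)$. Together these bounds give $D\le3\ell^2/\Delta(p)$. Thus
$$|\gamma(\tau+h)-2\gamma(\tau)+\gamma(\tau-h)|=O\big(h^2/\Delta(\gamma(\tau))\big)$$
for all small $h$, which implies part 1.

In part 2 we have $u=\Theta(U)$ throughout, by (1). The function $u$ is the maximum of $1/|\beta(\tau)-o|$ over all $o\in\partial F$. By part 1, each of these functions has first derivative $O(U^2)$ and second derivative $O(U^3)$ in absolute value. Lipschitz bounds and convexity are preserved by taking maxima. ∎

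**Construction.** We distinguish two cases. In the *far case*, $|st|\ge\Delta(s)/10$. We put $\lambda=1$, apply Theorem 7, and give each station $(c,\sigma)$ the disk of radius $13\sigma$ around $c$.

In the *near case*, $|st|<\Delta(s)/10$, and we put $\lambda=|st|/\Delta(s)$. The segment $st$ costs at most $\lambda/0.9$, while reaching distance $2|st|$ from $s$ costs at least $2\lambda/1.2$. So $\gamma$ stays within that distance of $s$. We use no cores or rings and regard $\gamma$ as one stretch. The only station is $(s,\Delta(s))$, and its disk has radius $3|st|$.

In both cases every stretch costs at least $\lambda/11$, by (1) and Theorem 7. Let
$$\kappa=\lambda\sqrt\varepsilon .$$

The *grid of level* $j\in\mathbb Z$ consists of the horizontal and vertical lines at multiples of $\kappa2^j$. A side of one of its squares is a *panel* if

- it meets the disk of a station $(c,\sigma)$ with $\sigma/4\le2^j\le2\sigma$, and
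- its midpoint has clearance in $[2^{j-1},2^{j+2}]$.

Each station contributes $O(1/\varepsilon)$ candidate sides, and we remove duplicates. On each panel we place $\varepsilon^{-1/2}+1$ equally spaced *portals*, including its ends.

We build a directed graph $G$. Its nodes are the portals and the following *special nodes*: the points $s$ and $t$; the ends of each core of finite cost; and, for each ring with $r_1>0$, the points at distances $r_1$ and $r_2$ from $v$ in the directions that bound clear bins.

A *chord* is an edge that stands for the segment between its nodes $p$ and $q$. Its weight is
$$W(p,q)=\frac{|pq|}2\left(\frac1{\Delta(p)}+\frac1{\Delta(q)}\right).$$
A *block* is the set of all edges from one list of nodes, its *rows*, to another list, its *columns*. Blocks are stored implicitly. The edges of $G$ are as follows.

- **Panel blocks.** Let two panels have midpoints $y$ and $y'$. Suppose that $100\kappa\Delta(y)\le|yy'|\le2000\kappa\Delta(y)$ and that the line $yy'$ makes an angle of at least $30^\circ$ with both panels. The chords from the portals of the first panel to those of the second form a block.
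- **Spiral blocks.** Consider a ring with $r_1>0$ and a maximal arc of clear directions, represented by an interval of real angles. If all directions are clear we use $[0,4\pi]$, listing nodes repeatedly. For any two bin boundaries $\theta,\theta'$ in the interval, an edge joins $(\theta,r_1)$ to $(\theta',r_2)$. It stands for the logarithmic spiral between these points, and its weight is $\sqrt{\ln^2(r_2/r_1)+(\theta'-\theta)^2}$. These edges form one block, and their reversals form another.
- **Explicit edges.** The two ends of each core of finite cost are joined in both directions, with the cost of the core as weight. Each special node $p$ is joined by chords, in both directions, to all portals within distance $2000\kappa\Delta(p)$.

The *size* of $G$ is the number of nodes and explicit edges plus the total number of rows and columns of its blocks.

**Lemma 9.** *The graph $G$ has size $O(N)$, where $N=n\varepsilon^{-3/2}\log\frac1\varepsilon$. It can be built in $O(N\log\frac n\varepsilon)$ time, after which each weight can be evaluated in constant time.*

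*Proof.* There are $O(n\varepsilon^{-1}\log\frac1\varepsilon)$ panels and hence $O(N)$ portals. A panel within distance $O(\kappa\Delta(y))$ of a point $y$ has level $\log_2\Delta(y)\pm O(1)$, so there are only $O(1)$ such panels. Therefore each panel belongs to $O(1)$ blocks, and each of the $O(n/\varepsilon)$ special nodes has $O(\varepsilon^{-1/2})$ chords. The spiral blocks have $O(n/\varepsilon)$ rows and columns in total.

We sort the panels by level and grid coordinates to remove duplicates, and we find nearby panels by binary search. The clearance of each node and each candidate midpoint takes $O(\log n)$ time, by point location in the Voronoi diagram [9]. ∎

**Accuracy.** We compare distances in $G$ with costs in $F$, in both directions.

**Lemma 10.** *Each edge of $G$ stands for a path in $F$ whose cost is at most $1+O(\varepsilon)$ times its weight.*

*Proof.* For cores the two are equal. For spirals the claim follows from (4). A chord $pq$ has length $\ell=O(\kappa\Delta(p))$, so it lies in $F$. The trapezoidal rule does not underestimate the integral of a convex function. By Lemma 8(2), the cost of the chord is thus at most $W(p,q)+O(\ell^3/\Delta(p)^3)=(1+O(\kappa^2))W(p,q)$. ∎

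**Lemma 11.** *The graph $G$ contains a path from $s$ to $t$ of weight at most $(1+O(\varepsilon))\mu(\gamma)$.*

*Proof.* Each core traversed by $\gamma$ is an edge of $G$. The directions on a crossing lie in one maximal clear arc. We move each end $x$ of the crossing along its circle to a bin boundary in that arc. By (4) it moves a distance $O(\varepsilon\Delta(x))$. By (3), the two resulting nodes are joined by a spiral edge whose weight exceeds the cost of the crossing by at most $O(\varepsilon)$. This is a relative error of $O(\varepsilon)$, since a jump costs at least 1.

It remains to treat a stretch $\beta$, whose ends now have special nodes assigned to them. Since $\mu(\beta)\ge\lambda/11\ge1000\kappa$, we can cut $\beta$ at points $y_0,\dots,y_k$ into $k\ge2$ parts of equal cost between $500\kappa$ and $1000\kappa$.

*Choosing the nodes.* For $0<i<k$, let $j=\lfloor\log_2\Delta(y_i)\rfloor$. The tangent of $\gamma$ at $y_i$ makes an angle of at least $45^\circ$ with one of the two families of lines of level $j$. By Lemma 8(1), the tangent turns by $O(\kappa)$ on each part. So $\beta$ meets a line of that family at a point $x_i$ within arc length $2\kappa\Delta(y_i)$ after $y_i$. As $y_i$ is covered, $x_i$ lies on a panel $P_i$ of this line. Let $p_i$ be the portal of $P_i$ nearest to $x_i$.

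Let $x_0$ and $x_k$ be the ends of $\beta$, and let $p_0$ and $p_k$ be their special nodes. The displacements $e_i=p_i-x_i$ satisfy
$$|e_i|=O\big(\sqrt\varepsilon\,\kappa\,\Delta(x_i)\big). \tag{5}$$
This includes the ends of crossings, which occur only when $\kappa=\sqrt\varepsilon$.

The midpoints of consecutive panels are between $490\kappa\Delta(y_i)$ and $1010\kappa\Delta(y_i)$ apart. The line through them is within $1^\circ$ of the tangents at $y_i$ and $y_{i+1}$. So consecutive panels define a block. The first and last links are explicit chords. Thus $p_0,\dots,p_k$ is a path in $G$.

*The error from moving the points.* Let $\ell_i$ be the arc length from $x_i$ to $x_{i+1}$. Let $g_i$ be the unit vector from $x_i$ toward $x_{i+1}$, and let $w_i$ be the average of $1/\Delta(x_i)$ and $1/\Delta(x_{i+1})$. By (5), the weight of the path is at most $(1+O(\varepsilon))\sum_i w_i|p_ip_{i+1}|$. Since $|x_ix_{i+1}|=\Theta(\kappa\Delta(x_i))$, we also have
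$$|p_ip_{i+1}|\le|x_ix_{i+1}|+g_i\cdot(e_{i+1}-e_i)+\frac{|e_{i+1}-e_i|^2}{2|x_ix_{i+1}|}\le(1+O(\varepsilon))\ell_i+g_i\cdot(e_{i+1}-e_i).$$
Summation by parts gives
$$\sum_{i=0}^{k-1}w_ig_i\cdot(e_{i+1}-e_i)=w_{k-1}g_{k-1}\cdot e_k-w_0g_0\cdot e_0+\sum_{i=1}^{k-1}(w_{i-1}g_{i-1}-w_ig_i)\cdot e_i .$$
The two boundary terms vanish except at the end of a crossing. There they are $O(\varepsilon)$, and $\mu(\beta)\ge\ln2$. By (1) and Lemma 8(1) we have $|w_{i-1}g_{i-1}-w_ig_i|=O(\kappa/\Delta(x_i))$, so each remaining term is $O(\kappa^2\sqrt\varepsilon)=O(\kappa\varepsilon)$. As $k=O(\mu(\beta)/\kappa)$, the whole sum is $O(\varepsilon\mu(\beta))$.

*The error from the trapezoidal rule.* Finally we bound $\sum_iw_i\ell_i$. Group the subpaths between consecutive points $x_i$ into $O(1+\mu(\beta))$ runs of cost at most 1. Consider one run, with $u$ and $U$ as in Lemma 8(2). The run has length $O(1/U)$, so the slope of the convex function $u(\tau)+CU^3\tau^2$ increases by $O(U^2)$ over the whole run.

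On an interval of length $\ell$, the trapezoidal rule overestimates the integral of a convex function by at most $\ell^2$ times the increase of its slope. Here $\ell_i=O(\kappa/U)$, so the total overestimate on the run is $O(\kappa^2)$. Subtracting the convex term $CU^3\tau^2$ only lowers it. Since $\kappa^2=\lambda^2\varepsilon$ and $\mu(\beta)\ge\lambda/11$, we conclude that
$$\sum_iw_i\ell_i\le\mu(\beta)+O\big(\kappa^2(1+\mu(\beta))\big)=(1+O(\varepsilon))\mu(\beta).$$
Concatenating the paths for all stretches and jumps proves the lemma. ∎

**Searching.** A matrix $M$ is *Monge* if $M_{ij}+M_{i'j'}\le M_{ij'}+M_{i'j}$ whenever $i<i'$ and $j<j'$. All column minima of a Monge matrix can be found in time linear in its number of rows and columns [2]. Monge matrices are a standard way to speed up Dijkstra's algorithm; see Fakcharoenphol and Rao [10]. Our situation is simpler than theirs, because the weights within a block are nearly equal.

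**Lemma 12.** *The weights of each block form a Monge matrix when its rows and columns are listed in the natural order. They lie in an interval $[w,2w]$, where $w>0$ can be computed in constant time.*

*Proof.* In a spiral block the weight is a convex function of $\theta'-\theta$, which gives the Monge property. Since $|\theta'-\theta|\le4\pi$ and $\ln(r_2/r_1)>9$, we can take $w=\ln(r_2/r_1)$.

In a panel block, the length of either panel is at most $3\%$ of the distance between their midpoints, and all clearances agree up to a factor $1+O(\kappa)$. So we can take $w$ to be three quarters of any one weight. Moreover, every segment between the panels makes an angle of at least $25^\circ$ with both.

Parametrize the panels as $p(\alpha)$ and $q(\alpha')$ at unit speed. Choose the velocities $e$ and $e'$ so that both point to the left of the direction from the first panel to the second. Let $\ell=|pq|$, and let $\nu$ be the left unit normal of $pq$. Then
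$$\partial_\alpha\partial_{\alpha'}\ell=-\frac{(e\cdot\nu)(e'\cdot\nu)}{\ell}\le-\frac{\sin^225^\circ}{\ell}.$$
On both panels $1/\Delta$ is $\Theta(U)$ and $O(U^2)$-Lipschitz, where $U$ is its value at one midpoint. The first derivatives of $\ell$ are at most 1 in absolute value. Hence, almost everywhere,
$$\partial_\alpha\partial_{\alpha'}W(p,q)\le-\Omega(U/\ell)+O(U^2)<0,$$
because $\ell U=O(\kappa)$. Integrating over a rectangle of parameters gives the Monge inequality. ∎

We run Dijkstra's algorithm from $s$ and relax the explicit edges as usual. When the first row of a block is settled, say at distance $D$, we insert an event for that block into the priority queue with key $D+w$. Events precede nodes with the same key. At the event we relax all edges of the block that leave rows settled so far. The block is not used again.

**Lemma 13.** *This procedure finds shortest paths from $s$ in $G$ in $O(N\log N)$ time.*

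*Proof.* Every edge of the block offers its head a distance of at least $D+w$. So it is harmless to postpone relaxations until the event. A row settled after the event has distance at least $D+w$, so its edges offer at least $D+2w$. The first row has already offered at most $D+2w$ to every column, so these edges can be ignored.

Deleting rows, and adding to each row its distance from $s$, preserves the Monge property. An event therefore needs one computation of column minima and one queue update per column. In total there are $O(N)$ weight evaluations and queue operations. ∎

Lemmas 9–13 together give our main result.

**Theorem 14.** *Let $F$ be a bounded polygonal domain with $n$ vertices, let $s,t\in F$, and let $0<\varepsilon\le\frac12$. A path from $s$ to $t$ whose cost is at most $1+\varepsilon$ times the minimum can be computed deterministically in $O\big(n\varepsilon^{-3/2}\log\frac1\varepsilon\log\frac n\varepsilon\big)$ time. The path consists of segments and arcs of logarithmic spirals.*

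Section 2 used only that the ends of $\gamma$ are sites lying on sides. Given several targets, we can make all of them sites and special nodes, and split the arcs at their spokes. One search then handles all targets in the far case. Each target in the near case gets its own graph of size $O(\varepsilon^{-3/2})$.

**Corollary 15.** *Given a source and $k$ targets in $F$, the minimum costs from the source to all targets can be approximated within a factor $1+\varepsilon$ in $O\big((n+k)\varepsilon^{-3/2}\log\frac1\varepsilon\log\frac{n+k}\varepsilon\big)$ total time.*

## 4 Conclusions

We gave a near-linear approximation scheme for paths that minimize the integral of the reciprocal clearance among polygonal obstacles. It ties the spacing of its samples to the distance to the boundary, so the rounding error is proportional to the cost of the path, however many Voronoi cells the path crosses. Long corridors and rings are each passed in one step, which keeps the number of samples independent of the geometry. We made no attempt to optimize the constants.

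Several questions remain. We do not know the best possible dependence on $\varepsilon$, and in particular whether time polynomial in $n$ and $\log(1/\varepsilon)$ can be achieved. Our result also leaves the complexity of the exact problem open. Finally, our graph depends on the endpoints of the path. It would be useful to have a structure of near-linear size that answers approximate cost queries for arbitrary pairs of points.
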